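\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the parameter classification of completely regular
codes with covering radius $1$ and the second eigenvalue in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mogilnykh, Taranenko and Vorob'ev determined the intersection arrays of the
completely regular codes with covering radius $1$ and the second eigenvalue
in $H(3,q)$, and deduced the answer for $H(n,q)$ from a structure theorem of
Mogilnykh and Valyuzhenich. We prove their result for all $n$ at once by
counting codewords on maximal cliques. The proof needs neither the structure
theorem nor any description of eigenfunctions.
\end{abstract}

\section{Introduction}

The aim of this note is an elementary solution of the existence problem for
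completely regular codes with covering radius $1$ and eigenvalue
$\lambda_2(n,q)$ in the Hamming graph $H(n,q)$, whose eigenvalues are
$$\lambda_i(n,q)=n(q-1)-qi,\qquad i=0,\ldots,n.$$
Completely regular codes go back to Delsarte \cite{Del} and are surveyed in
\cite{BRZ}. Those of covering radius $1$ are the cells of equitable
$2$-partitions, or perfect $2$-colorings, see \cite{BKMTV}.

Meyerowitz \cite{Mey} described the codes with the first eigenvalue. For the
second eigenvalue, Mogilnykh and Valyuzhenich \cite{MV} described the codes
that depend on at least four positions. Mogilnykh, Taranenko and Vorob'ev
\cite{MTV} then found all feasible parameters in $H(3,q)$ and, using
\cite{MV}, in $H(n,q)$. They give four constructions, A--D, and verify C and
D by counting neighbors block by block. For necessity they apply the
classification of $\{0,\pm1\}$-valued eigenfunctions from \cite{MV} to split
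a small code in $H(3,q)$ into cliques. They then recover Construction~D from
the orthogonal array property of the code.

The classification, the constructions and the plan of splitting a small code
into cliques are all due to \cite{MTV} and its predecessors. Our contribution
consists of two arguments. The first treats a characteristic function as a sum
of functions of two positions, that is, as a weighted $n$-partite graph.
Complete regularity then says that the degrees are constant on each part. This
verifies all the constructions and also gives the converse for
Construction~D. The second is a direct count, valid for every $n$, which
splits a small code into faces of codimension $2$. It starts from the fact
that a clique not contained in the code has few codewords, which was used in
\cite[Section~3]{BKMTV} for colorings with a parameter equal to $1$. The proof
relies on no result of the cited papers.

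Section~\ref{S:def} fixes the notation, and Section~\ref{S:deg} contains the
degree criterion. The constructions are checked in Section~\ref{S:constr}.
In Section~\ref{S:faces} we consider codes that split into faces, and in
Section~\ref{S:small} we show that all small codes do. The classification
(Theorem~\ref{T:main}) follows in Section~\ref{S:param}.

\section{Definitions}\label{S:def}

Let $n,q\geq2$ and let $\A$ be an alphabet of size $q$. The graph $H(n,q)$
has vertex set $\A^n$, and adjacency means differing in exactly one position.
We write $\overline X$ for the complement of a set $X$ and $\chi_X$ for its
characteristic function.

A nonempty proper subset $C$ of $\A^n$ is a {\it completely regular code}
(CRC) {\it with covering radius $1$} if every vertex of $C$ has the same
number $\beta$ of neighbors in $\overline C$, and every vertex of
$\overline C$ has the same number $\gamma$ of neighbors in $C$. Its
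{\it intersection array} is $\{\beta;\gamma\}$ and its nontrivial
{\it eigenvalue} is $n(q-1)-\beta-\gamma$. Thus the eigenvalue is
$\lambda_2(n,q)$ exactly when $\beta=2q-\gamma$, and in this case we call $C$
a {\it $\gamma$-code}. Passing to $\overline C$ exchanges $\beta$ and
$\gamma$, so, as in \cite{MTV}, we always assume that $1\leq\gamma\leq q$.
Counting the edges between a $\gamma$-code and its complement gives
\begin{equation}\label{e:size}
|C|=\gamma q^{n-1}/2 .
\end{equation}

The {\it line} $K_i(x)$ {\it of direction} $i$ is the maximal clique of all
tuples that agree with $x$ outside position $i$. For $i\neq j$ and
$u,v\in\A$, the set $\{x:x_i=u,\ x_j=v\}$ is a {\it face of codimension $2$}
with {\it support} $\{i,j\}$.

For a real function $f$ on $\A^n$ put
$$(Lf)(x)=\sum_{i=1}^n\ \sum_{y\in K_i(x)}f(y).$$
For any set $C$, the value $(L\chi_C)(x)$ is the number of neighbors of $x$
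in $C$ if $x\notin C$. If $x\in C$, it is $nq$ minus the number of neighbors
of $x$ in $\overline C$. Hence $C$ is a $\gamma$-code if and only if
\begin{equation}\label{e:L}
L\chi_C=(n-2)q\,\chi_C+\gamma .
\end{equation}
(Since $0<\gamma<2q$, neither $\varnothing$ nor $\A^n$ satisfies this equation.)

\section{Degrees of multipartite graphs and CRCs}\label{S:deg}

Let $V_1,\ldots,V_n$ be disjoint copies of $\A$. A {\it weighted graph} $w$
assigns a real weight $w_{ij}(u,v)$ to every pair $u\in V_i$, $v\in V_j$ with
$i<j$. An ordinary graph with parts $V_1,\ldots,V_n$ is the case of weights
$0$ and $1$. The {\it degree} $d_i(u)$ of $u\in V_i$ is the total weight of
the pairs containing this vertex. We associate with $w$ the function
$$f_w(x)=\sum_{i<j}w_{ij}(x_i,x_j),\qquad x\in\A^n .$$

\begin{lemma}\label{l:deg}
Let $\chi_C=f_w$. Then $C$ is a $\gamma$-code if and only if the functions
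$d_1,\ldots,d_n$ are constants with sum $\gamma$.
\end{lemma}

\begin{proof}
Sum the term $w_{ij}(y_i,y_j)$ over $y\in K_k(x)$. Each of the $n-2$
directions $k\notin\{i,j\}$ gives $q\,w_{ij}(x_i,x_j)$. The directions $j$
and $i$ give $\sum_v w_{ij}(x_i,v)$ and $\sum_u w_{ij}(u,x_j)$. Adding over
all $i<j$, we get
$$(L\chi_C)(x)=(n-2)q\,\chi_C(x)+d_1(x_1)+\cdots+d_n(x_n).$$
So (\ref{e:L}) says that $d_1(x_1)+\cdots+d_n(x_n)=\gamma$ for all $x$.
Varying one position at a time shows that each $d_i$ is then constant.
\end{proof}

We also need a standard fact, cf.\ \cite[Proposition~3]{MTV}.

\begin{lemma}\label{l:bireg}
Let $m,m',d,d'$ be positive integers. A simple bipartite graph with $m$
vertices of degree $d$ on one side and $m'$ vertices of degree $d'$ on the
other exists if and only if $md=m'd'$, $d\leq m'$ and $d'\leq m$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, join $u\in\{0,\ldots,m-1\}$ to the $d$
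distinct residues $ud,\ldots,ud+d-1$ modulo $m'$. The integers
$0,\ldots,md-1$ represent each residue exactly $d'$ times.
\end{proof}

\section{Constructions of CRCs with the second eigenvalue}\label{S:constr}

We keep the letters used in \cite{MTV}. All weights that are not mentioned
are zero. In each case we check that $f_w$ takes values in $\{0,1\}$ and that
the degrees are constants with sum $\gamma$. By Lemma~\ref{l:deg}, $f_w$ is
then the characteristic function of a $\gamma$-code in $H(n,q)$.

\medskip
{\bf Construction A ($\gamma$ even).}
Take a $\frac\gamma2$-regular bipartite graph on $V_1\cup V_2$, which exists
by Lemma~\ref{l:bireg}. Then $f_w=w_{12}$ takes values in $\{0,1\}$ and
$d_1=d_2=\gamma/2$.

\medskip
{\bf Constructions B and C ($n\geq3$, $q$ even, $q/2\leq\gamma\leq q$).}
Choose $S,T\subseteq\A$ with $|S|=q/2$ and $|T|=\gamma$. By
Lemma~\ref{l:bireg} there is a set $E\subseteq T\times T$ with $q/2$ elements
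in each row and each column of $T\times T$. Let
$$f_w(x)=\chi_T(x_1)\chi_S(x_3)+\chi_T(x_2)\chi_{\overline S}(x_3)
-\chi_E(x_1,x_2),$$
the three terms being $w_{13}$, $w_{23}$ and $w_{12}$. The sum of the first
two terms is always $0$ or $1$, and it is $1$ when $x_1,x_2\in T$. So $f_w$
takes values in $\{0,1\}$. The degrees are
$$d_1=d_2=\tfrac q2\chi_T-\tfrac q2\chi_T=0,\qquad
d_3=\gamma\chi_S+\gamma\chi_{\overline S}=\gamma .$$

\medskip
{\bf Construction D ($n\geq3$).}
The following condition on $q$ and $\gamma$ is taken from \cite{MTV}.

\smallskip
{\bf Condition 1.} For some integers $0<r,s,t<q$ and positive integers
$a,b,c$ with $a+b+c=\gamma$, we have
$$
\begin{array}{lll}
bs=at,\qquad & b\leq t,\qquad & a\leq s,\\
cr=a(q-t),\qquad & c\leq q-t,\qquad & a\leq r,\\
c(q-r)=b(q-s),\qquad & c\leq q-s,\qquad & b\leq q-r.
\end{array}
$$

Call an ordinary graph with parts $V_1,V_2,V_3$ a {\it $\gamma$-frame} if
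\begin{itemize}
\item[(i)] the degrees $d_1,d_2,d_3$ are constants with sum $\gamma$;
\item[(ii)] no vertex has neighbors in two different parts;
\item[(iii)] any two parts are joined by at least one edge.
\end{itemize}

\begin{lemma}\label{l:frame}
A $\gamma$-frame exists if and only if Condition 1 holds.
\end{lemma}

\begin{proof}
In a frame put $(c,b,a)=(d_1,d_2,d_3)$. Let $R\subseteq V_1$ and
$S\subseteq V_2$ consist of the vertices with a neighbor in $V_3$, and let
$T\subseteq V_3$ consist of those with a neighbor in $V_2$. By (i) and (ii),
the frame is the disjoint union of three biregular graphs, with sides
$$(S,T),\quad (R,\overline T),\quad (\overline R,\overline S)
\qquad\mbox{and degrees}\qquad (b,a),\quad(c,a),\quad(c,b).$$
By (iii), the six sides are nonempty and $a,b,c>0$. Conversely, any three such
graphs with $a+b+c=\gamma$ form a frame. With $r=|R|$, $s=|S|$, $t=|T|$, the
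three rows of Condition~1 are exactly the conditions of Lemma~\ref{l:bireg}
for these three graphs.
\end{proof}

Construction D takes for $w$ a $\gamma$-frame. The value $f_w(x)$ is the
number of edges among $x_1\in V_1$, $x_2\in V_2$, $x_3\in V_3$, which is at
most $1$ by (ii). The degrees are as required by (i).

\section{CRCs that split into faces of codimension $2$}\label{S:faces}

For $n=3$ the next statement corresponds to \cite[Theorem~4]{MTV}.

\begin{theorem}\label{T:faces}
Let a $\gamma$-code $C$ in $H(n,q)$ be a disjoint union of faces of
codimension $2$. Then $\gamma$ is even, or $n\geq3$ and $C$ is given by
Construction~D up to a permutation of positions.
\end{theorem}

\begin{proof}
For each face $\{x:x_i=u,\ x_j=v\}$ of the partition, join $u\in V_i$ to
$v\in V_j$. The resulting graph $w$ satisfies $\chi_C=f_w$. By
Lemma~\ref{l:deg}, its degrees $d_1,\ldots,d_n$ are constants with sum
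$\gamma$.

Two faces with disjoint supports have a common vertex, so any two supports in
the partition intersect. Pairwise intersecting $2$-sets either have a common
element or are the three $2$-subsets of a triple. After permuting the
positions, we are in one of two cases.

Case a. Every support contains $1$. Then every edge of $w$ has exactly one
end in $V_1$. Hence $qd_1=q(d_2+\cdots+d_n)$, and $\gamma=2d_1$ is even.

Case b. The supports are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Then $w$
satisfies (i) and (iii). It also satisfies (ii), since two edges from one
vertex to two different parts would give two intersecting faces. So $w$ is a
$\gamma$-frame.
\end{proof}

\section{CRCs with $\gamma<q/2$}\label{S:small}

\begin{theorem}\label{T:small}
If $\gamma<q/2$, then every $\gamma$-code $C$ in $H(n,q)$ is a disjoint union
of faces of codimension $2$.
\end{theorem}

\begin{proof}
Call a line {\it full} if it is contained in $C$. For $x\in C$ put
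$$\ell_i(x)=|K_i(x)\cap C|,\qquad P(x)=\{i:K_i(x)\mbox{ is not full}\}.$$

{\it Step 1: $|P(x)|=2$.} A line that is not full has at most $\gamma$
codewords, because all of them are adjacent to one vertex of $\overline C$.
So for $i\in P(x)$ the line $K_i(x)$ contains between $q-\gamma$ and $q-1$
vertices of $\overline C$. Together these lines contain exactly $2q-\gamma$
such vertices. Since
$$q-1<2q-\gamma<3(q-\gamma),$$
the set $P(x)$ has exactly two elements $i,j$. The same count now gives
\begin{equation}\label{e:two}
\ell_i(x)+\ell_j(x)=\gamma .
\end{equation}

{\it Step 2: $P$ is constant on every full line $K$.} Let $K$ have direction
$k$, let $x\in K$ and $P(x)=\{i,j\}$; then $k\notin\{i,j\}$. Fix
$z\in K_i(x)\setminus C$. Of the $\gamma$ neighbors of $z$ in $C$, exactly
$\ell_i(x)$ lie on $K_i(x)$. Every $y\in K$ with $i\notin P(y)$ provides one
more: replacing $z_k$ by $y_k$ turns $z$ into a vertex of the full line
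$K_i(y)$. Different $y$ give different neighbors, all lying on $K_k(z)$.

Therefore $i\notin P(y)$ for at most $\gamma-\ell_i(x)$ vertices $y\in K$.
Likewise $j\notin P(y)$ for at most $\gamma-\ell_j(x)$ of them. By
(\ref{e:two}) these two bounds add up to $\gamma<q/2$. So $P$ takes the value
$P(x)$ on more than half of $K$. This holds for every $x\in K$, and only one
value can be taken so often.

{\it Step 3: the partition.} For $x\in C$ let $F(x)$ be the face through $x$
with support $P(x)$. Any $y\in F(x)$ is reached from $x$ by changing positions
outside $P(x)$ one at a time. By Step~2 and induction, every change is made
along a full line and preserves $P$. Hence $y\in C$ and $F(y)=F(x)$, so the
distinct faces $F(x)$ partition $C$.
\end{proof}

\begin{remark}
For $n=3$, Step 1 is the whole proof: it shows that every codeword lies on
exactly one full line. The bound $\gamma<q/2$ is sharp, since the code of
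Section~\ref{S:constr} with $n=3$, $\gamma=q/2$ and $E=T\times T$ contains no
line.
\end{remark}

\section{The parameters of CRCs with the second eigenvalue}\label{S:param}

We now obtain \cite[Theorem~8]{MTV}; the case $n=3$ is
\cite[Theorem~6]{MTV}.

\begin{theorem}\label{T:main}
Let $n,q\geq2$ and $1\leq\gamma\leq q$. The graph $H(n,q)$ has a CRC with
covering radius $1$, eigenvalue $\lambda_2(n,q)$ and parameter $\gamma$
exactly in the following cases:
\begin{enumerate}
\item $\gamma$ is even;
\item $n\geq3$, $q$ is even and $q/2\leq\gamma\leq q$;
\item $n\geq3$, $q$ is even, $\gamma$ is odd, $\gamma<q/2$, and $q$ and
$\gamma$ satisfy Condition~1.
\end{enumerate}
\end{theorem}

\begin{proof}
Section~\ref{S:constr} provides a code in each of the three cases.

Conversely, let $C$ be a $\gamma$-code with $\gamma$ odd. By (\ref{e:size}),
$q$ is even. For $n=2$ the faces of codimension $2$ are single vertices, so
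Theorem~\ref{T:faces} would make $\gamma$ even. Thus $n\geq3$. If
$\gamma\geq q/2$, we are in case~2. If $\gamma<q/2$, then
Theorems~\ref{T:small} and~\ref{T:faces} show that $C$ comes from a
$\gamma$-frame, and Condition~1 holds by Lemma~\ref{l:frame}.
\end{proof}

\begin{remark}
The list for $H(3,q)$ in \cite[Theorem~7]{MTV} also includes the first and
third eigenvalues. These cases are known and are quickly checked. Let
$\A=\mathbb Z_q$ and let $B$ be a nonempty proper subset of $\A$. The code
$B\times\A^2$ has eigenvalue $\lambda_1(3,q)$ and $\gamma=|B|$. The code
$\{x:x_1+x_2+x_3\in B\}$ has eigenvalue $\lambda_3(3,q)$ and $\gamma=3|B|$.
For any CRC $C$ with covering radius $1$ and eigenvalue $\lambda_3(3,q)$, the
function $h=\chi_C-\frac{\gamma}{3q}$ satisfies $Lh=0$. Since
$\langle h,Lh\rangle$ is the sum of the squares of the sums of $h$ over all
lines, every line has $\gamma/3$ codewords, and so $3$ divides $\gamma$.
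\end{remark}

\end{document}
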